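\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Damped Yang--Mills equations]{Convergence to equilibrium and attractors for the damped Yang--Mills equations on closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolic Yang--Mills equations with friction are studied on an arbitrary closed three-manifold, for an arbitrary compact gauge group. It is proved that every smooth solution is global and converges in $C^\infty$ to a single Yang--Mills connection, whatever the size of the data and of the friction. Moreover, every sublevel set of the energy is attracted in the energy norm to a smooth attractor which is compact modulo gauge. The proofs combine a gauge invariant, almost endpoint Strichartz estimate with the finiteness of the dissipation integral.
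\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}
Let $M$ be a closed Riemannian manifold of dimension three, $G$ a compact Lie group and $P\to M$ a principal $G$-bundle. We study the problem
\begin{equation}\label{main}
\begin{cases}
\Dt^2A+\gamma\Dt A+d_A^*F_A=0,\\
A\big|_{t=0}=A_0,\quad \Dt A\big|_{t=0}=E_0
\end{cases}
\end{equation}
for a time dependent connection $A$ on $P$ with curvature $F_A$, where $\gamma>0$ is a constant. The state of the system is $\xi=(A,E)$ with $E:=\Dt A$, and its energy is
$$
\Cal E(\xi):=\tfrac12\|E\|^2_{L^2}+\Cal Y(A),\qquad \Cal Y(A):=\tfrac12\|F_A\|^2_{L^2}.
$$
The equilibria are the Yang--Mills connections, that is, the solutions of $d_A^*F_A=0$. If the Gauss law $d_{A_0}^*E_0=0$ holds, \eqref{main} is the Yang--Mills system in the temporal gauge in a medium of conductivity $\gamma$. We do not need to impose this constraint.

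The two limit cases of \eqref{main} are classical. For the parabolic flow $\Dt A+d_A^*F_A=0$ in dimension three, R\aa de \cite{Rade} proved global existence and convergence to a Yang--Mills connection. For $\gamma=0$, global regularity is due to Eardley and Moncrief \cite{EM} in Minkowski space and to Chru\'sciel and Shatah \cite{CS} on curved backgrounds. A gauge invariant proof was given by Klainerman and Rodnianski \cite{KR}, and finite energy data in Minkowski space were treated in \cite{KM95,Oh}. On a closed manifold, these hyperbolic methods give no bounds on higher norms which are uniform in time.

For scalar damped wave equations, the theory of attractors and of convergence to equilibria is well developed, see \cite{BV,HJ,KSZ,Zel}. Much less is known for geometric equations. Coron, Krieger and Xiang \cite{CKX} proved that a locally damped wave map from the circle approaches a closed geodesic along a sequence of times, and they ask about analogous results for other geometric models, among them the Yang--Mills equations. We are not aware of any earlier result on the long time behavior of large solutions of \eqref{main} with non-abelian $G$. The equation has no smoothing effect, and energy methods give only $N'+cN\le CN^{3/2}+C$ for the $H^1$-norm $N$ of the curvature, which does not even exclude blow up.

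Our first result is the hyperbolic counterpart of R\aa de's theorem.

\begin{theorem}\label{ThA}
For every $\gamma>0$ and all smooth data $(A_0,E_0)$, problem \eqref{main} has a unique smooth solution on $[0,\infty)$. There exist a smooth Yang--Mills connection $A_\infty$ and $\nu>0$ such that
$$
\|A(t)-A_\infty\|_{C^k}\le C_k(1+t)^{-\nu},\qquad t\ge0,\quad k=0,1,\dots,
$$
and $\Dt A(t)\to0$ in $C^\infty$.
\end{theorem}

The second result is uniform over all solutions of bounded energy, however large their higher norms are. Let $S(t)$ be the solution semigroup and let $\Cal X_R$ be the set of smooth states with $\Cal E\le R$. The energy distance modulo gauge is
$$
\dist(\xi,\bar\xi):=\inf_g\big(\|g\cdot A-\bar A\|_{H^1_{\bar A}}+\|g\cdot E-\bar E\|_{L^2}\big),
$$
where $g$ runs over the smooth gauge transformations and $H^1_{\bar A}$ is the Sobolev norm defined by $\bar A$.

\begin{theorem}\label{ThB}
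For every $R>0$ there is a gauge invariant set $\Cal A_R\subset\Cal X_R$ such that:

1. $\Cal A_R$ is compact in $C^\infty$ modulo gauge, and $S(t)\Cal A_R=\Cal A_R$ for $t\ge0$;

2. $\sup_{\xi\in\Cal X_R}\dist(S(t)\xi,\Cal A_R)\to0$ as $t\to\infty$;

3. $\Cal A_R$ consists of complete trajectories which converge in $C^\infty$ to Yang--Mills connections as $t\to\pm\infty$.
\end{theorem}

The main step is a uniform bound for $N$. It would follow easily from an $L^2_tL^\infty_x$ Strichartz estimate, but this endpoint fails already for free waves \cite{KM93}. Joly, M\'etivier and Rauch \cite{JMR} showed that for free waves the loss is only the square root of a logarithm. We prove an estimate with this loss for the curvature of a large solution, with a constant depending only on the energy. No gauge is fixed: we use the covariant Kirchhoff formula of \cite{KR} and the light cone structure of the nonlinearity found in \cite{EM}. For large $y=\log N$ the outcome is, schematically,
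$$
y'+c\le C\|\Dt A\|_{L^2}\sqrt y .
$$
The square root is exactly what the dissipation integral $\int_0^\infty\|\Dt A\|^2_{L^2}dt<\infty$ is able to absorb.

The use of the dissipation integral in critical problems goes back to Babin and Vishik \cite{BV}. In \cite{Zel,KSZ} it yields regularity of the attractor without uniform Strichartz bounds, by starting from times at which the solution is almost stationary. We use the same principle for Theorem \ref{ThB}.

Section \ref{s2} fixes the notation and states the known results that we need. The Strichartz estimate is proved in Section \ref{s3}, and the dissipative estimates in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{ThA} and \ref{ThB}.

\section{Preliminaries: covariant inequalities and basic identities}\label{s2}
We regard $G$ as a group of orthogonal matrices and fix an invariant metric on $\ad P$. Gauge transformations act by $g\cdot A=A-(\nabla_Ag)g^{-1}$ and $g\cdot u=gug^{-1}$. We write $\|\cdot\|_p$ for the $L^p(M)$-norm, $\|\cdot\|=\|\cdot\|_2$, and
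$$
\Delta_A:=\nabla_A^*\nabla_A,\qquad \|u\|^2_{H^k_A}:=\sum_{j\le k}\|\nabla_A^ju\|^2 .
$$
Norms without a subscript $A$ refer to a fixed smooth connection $A_*$. The symbol $u*v$ denotes a bilinear expression with constant coefficients in an orthonormal frame. Constants may depend on $M$, $P$, $\gamma$ and an upper bound $R$ for the energy.

By Kato's inequality $|\nabla|u||\le|\nabla_Au|$, the Sobolev inequalities for covariant norms hold with constants independent of $A$.

\begin{proposition}\label{Pell}
Let $\Cal Y(A)\le R$ and let $u$ be a form with values in a tensor bundle twisted by $\ad P$. Then
\begin{align}
\|u\|_{H^1_A}&\le C(\|d_Au\|+\|d_A^*u\|+\|u\|),\label{ell1}\\
\|u\|_{H^2_A}&\le C\|(1+\Delta_A)u\|.\label{ell2}
\end{align}
\end{proposition}
\begin{proof}
The curvature term in the Weitzenb\"ock formula is at most $C\|u\|_4^2\le\eb\|u\|^2_{H^1_A}+C_\eb\|u\|^2$, which gives \eqref{ell1}. Integrating by parts twice,
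$$
\|\nabla_A^2u\|^2\le\|\Delta_Au\|^2+C\int_M(1+|F_A|)\big(|\nabla_Au|^2+|u||\nabla_A^2u|\big).
$$
Since $\|u\|_\infty+\|\nabla_Au\|_4\le C\|u\|_{H^1_A}^{1/4}\|u\|_{H^2_A}^{3/4}$, estimate \eqref{ell2} follows.
\end{proof}

We need two known theorems. The first is Uhlenbeck's compactness theorem \cite{Uhl}, together with the standard consequences of elliptic regularity in her local Coulomb gauges, see \cite{DK,Weh}.

\begin{theorem}\label{ThU}
1. A sequence of smooth connections with $\Cal Y(A_n)$ bounded has a subsequence which, after gauge transformations, converges weakly in $H^1$. A weak Yang--Mills connection of class $H^1$ becomes smooth after an $H^2$ gauge transformation.

2. If $\|F_A\|_{H^k_A}\le K$, then $\|g\cdot A-A_*\|_{H^{k+1}}\le C(k,K)$ for some smooth $g$. If $\|F_{A_n}\|_{H^k_{A_n}}$ is bounded for every $k$, then a subsequence converges in $C^\infty$ after gauge transformations.
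\end{theorem}

The second is the \L ojasiewicz--Simon inequality of \cite[Proposition 7.2]{Rade}, see also \cite{FM}. We only need its $L^2$ form.

\begin{theorem}\label{ThL}
For every smooth Yang--Mills connection $A'$ there are $\theta\in[\frac12,1)$ and $C$ such that $|\Cal Y(A)-\Cal Y(A')|^\theta\le C\|d_A^*F_A\|$ for all smooth $A$ in an $H^1$-neighborhood of $A'$.
\end{theorem}

Put $B:=F_A$. Then \eqref{main} becomes
\begin{equation}\label{sys}
\Dt A=E,\qquad \Dt E+\gamma E+d_A^*B=0,\qquad \Dt B=d_AE,
\end{equation}
and $d_AB=0$. With $B$ treated as an independent unknown, \eqref{sys} is a semilinear symmetric hyperbolic system which preserves the relation $B=F_A$. Hence smooth data give a unique local smooth solution, which continues as long as $(A-A_*,E,B)$ stays bounded in $L^\infty$, see \cite[Chapter 16]{Tay}. In what follows, all solutions are smooth. We set
$$
F:=(E,B),\qquad N_k:=\|F\|_{H^k_A},\qquad \rho:=d_A^*E .
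$$
The energy identity $\Cal E'=-\gamma\|E\|^2$ gives
\begin{equation}\label{dis}
\Cal E(\xi(t))+\gamma\int_0^t\|E(s)\|^2ds\le R .
\end{equation}
We will often use the commutation rule $\Dt\nabla_Au=\nabla_A\Dt u+[E,u]$. Since $d_A^*d_A^*F_A=0$, it gives $\Dt\rho=-\gamma\rho$. Thus $\rho(t)=e^{-\gamma t}\rho(0)$ and
$$
\|\nabla_A\rho(t)\|\le e^{-\gamma t}\big(\|\nabla_{A_0}\rho(0)\|+Ct\|\rho(0)\|_\infty\big).
$$
In particular,
\begin{equation}\label{rho}
\|\nabla_A\rho(t)\|\le me^{-\gamma t/2},\qquad m:=CN_3(0).
\end{equation}

\section{A gauge invariant Strichartz type estimate}\label{s3}
This section is devoted to the following estimate. The dependence of the constant on $r$ is essential.

\begin{proposition}\label{Pstr}
There are $\delta=\delta(R)>0$ and $C=C(R)$ with the following property. Let $\xi$ be a solution of energy at most $R$ on an interval $I$ with $|I|\le\delta$, and let $\Lambda\ge1$ satisfy $N_1+\|\nabla_A\rho\|\le\Lambda$ on $I$. Then
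\begin{equation}\label{str}
\|F\|_{L^2(I;L^r)}\le C\sqrt r\,\Lambda\qquad\text{for all }\ \max\{8,\log\Lambda\}\le r<\infty.
\end{equation}
\end{proposition}

We start with scalar spherical means. Fix a small $\delta_0\in(0,1]$ depending only on $M$, and put
$$
(\Cal M_sh)(x):=\int_{S^2}h(\exp_xs\omega)\,d\omega,\qquad 0<s\le\delta_0 .
$$
The geodesic flow preserves the Liouville measure, so $\Cal M_s$ is symmetric and has norm at most $4\pi$ in every $L^p$.

\begin{lemma}\label{Lmean}
For $8\le r<\infty$, with $C$ independent of $r$,
\begin{equation}\label{mean}
\|s\Cal M_sh\|_{L^2(0,\delta_0;L^r)}\le C\sqrt r\,\|h\|,\qquad
\|\Cal M_sh\|_{L^2(0,\delta_0/2;L^r)}\le C\sqrt r\,\|h\|_{H^1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $T$ be the operator in the first estimate and let $k(s,x)\ge0$ vanish for $s>\delta_0$. Then $T^*k(z)\le C\int_Mk(d(x,z),x)\,d(x,z)^{-1}dx$, so
\begin{equation}\label{TT}
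\|T^*k\|^2\le C\iiint\frac{k(s,x)k(\sigma,y)}{s\sigma}\,dz\,dx\,dy,\qquad s=d(x,z),\quad\sigma=d(y,z).
\end{equation}
Fix $x$ and $y=\exp_xw$ with $0<d:=|w|\le2\delta_0$. Write $z=\exp_xv$, and let $(s,\vartheta,\varphi)$ be polar coordinates of $v$ with axis $w$. The smooth function
$$
\psi(v,w):=d(\exp_xv,\exp_xw)^2-|v-w|^2
$$
vanishes together with $\partial_v\psi$ at $v=0$, and together with $\partial_w\psi$ at $w=0$. So $\psi=\sum v^iv^jw^kw^l\psi_{ijkl}(v,w)$ with smooth coefficients, and $|\partial_\vartheta^2\psi|\le Cs^2d^2$. By the Gauss lemma, $\partial_\vartheta\psi=0$ at $\vartheta=0,\pi$. Therefore $|\partial_\vartheta\psi|\le Cs^2d^2\sin\vartheta$ and, for small $\delta_0$,
$$
\partial_\vartheta(\sigma^2)=2sd\sin\vartheta+\partial_\vartheta\psi\ge sd\sin\vartheta .
$$
We may thus use $(s,\sigma,\varphi)$ as coordinates, and $dz\le Cs\sigma d^{-1}ds\,d\sigma\,d\varphi$. Since $d\ge|s-\sigma|$, \eqref{TT} gives
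$$
\|T^*k\|^2\le C\iint ds\,d\sigma\iint_{d(x,y)\ge|s-\sigma|}\frac{k(s,x)k(\sigma,y)}{d(x,y)}\,dx\,dy .
$$
The inner kernel has $L^{r/2}$-norm at most $C|s-\sigma|^{6/r-1}$ in each variable. By Young's inequality, the inner integral is at most $C|s-\sigma|^{6/r-1}\|k(s)\|_{r'}\|k(\sigma)\|_{r'}$. As $\int_{-1}^1|s|^{6/r-1}ds=r/3$, we get $\|T^*k\|^2\le Cr\|k\|^2_{L^2L^{r'}}$. This proves the first estimate.

For $\tau\le\delta_0/2$, integration along geodesics gives
$$
|\Cal M_\tau h|\le C\int_\tau^{\delta_0}s\Cal M_s(|h|+|\nabla h|)\,\frac{ds}s .
$$
The second estimate follows from the first and Hardy's inequality $\|\int_\tau^\infty b(s)\frac{ds}s\|_{L^2}\le2\|b\|_{L^2}$.
\end{proof}

We now regard $A$ as a connection over $\R\times M$ with the metric $-dt^2+g_M$. Its curvature is $F$, with $F_{0j}=E_j$ and $F_{ij}=B_{ij}$. Let $D=(D_t,\nabla_A)$ be the induced connection on $V:=\Lambda^2T^*(\R\times M)\otimes\ad P$, and let $\Omega$ be its curvature. Lengths in $V$ are measured with $dt^2+g_M$, which $D$ preserves.

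Fix a vertex $(t,x)$ and $0<\tau\le\delta_0$. We parametrize the backward cone by $(t-s,\exp_xs\omega)$, $0\le s\le\tau$, and write $\iint$ for $\int_0^\tau\int_{S^2}d\omega\,ds$ over it. Let $L=\partial_s-\Dt$ and $\underline L=\partial_s+\Dt$, where $\partial_s$ is the spatial radial field. Let $e_1,e_2$ be an orthonormal frame of the geodesic spheres, and let $\nabla^S$ be the part of $D$ tangent to these spheres. Put
$$
F^\flat:=\big(F(L,\underline L),\,F(L,e_1),\,F(L,e_2),\,F(e_1,e_2)\big).
$$
The local energy identity is $\Dt\frac12|F|^2+\gamma|E|^2=\nabla_i\<B_{ij},E_j\>$. Its flux density through the cone is
$$
\tfrac12|F|^2-\sum_a\<B(\partial_s,e_a),E(e_a)\>=\tfrac12\Big(|E(\partial_s)|^2+|B(e_1,e_2)|^2+\sum_a|F(L,e_a)|^2\Big).
$$
Integrating over the solid cone, we obtain
\begin{equation}\label{flux}
\iint s^2|F^\flat|^2\le CR .
\end{equation}

The next lemma is a form of the Kirchhoff--Sobolev representation of \cite{KR}.

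\begin{lemma}\label{LK}
Let $u$ be a smooth section of $V$ and $f:=D_t^2u+\Delta_Au$. Then
\begin{multline}\label{kir}
|u(t,x)|\le C\Cal M_\tau\big((\tau|Du|+|u|)(t-\tau)\big)(x)\\
+C\iint s\big(|f|+(1+|F^\flat|)|u|\big)+C\Big(\iint s^2|\nabla^Su|^2\Big)^{1/2}.
\end{multline}
\end{lemma}
\begin{proof}
Write the volume form of $M$ as $\mu^2ds\,d\omega$, and let a prime denote $\partial_s$. Then $\mu\sim s$, $\mu'(0)=1$ and $|\mu''|+|\nabla^S\mu|\le Cs$. In polar coordinates, $-\Delta_A=D_s^2+2\mu'\mu^{-1}D_s+\Delta^S$, where $\Delta^S=\operatorname{tr}(\nabla^S)^2$. Also $D_LD_{\underline L}=D_s^2-D_t^2+\Omega(\partial_s,\Dt)$. Hence, on the cone,
$$
D_L(\mu D_{\underline L}u)+\mu'D_Lu+\mu\Delta^Su=\mu\big(\Omega(\partial_s,\Dt)u-f\big).
$$
Let $\zeta$ be the parallel transport of a unit vector $\zeta_0\in V_{(t,x)}$ along the generators. We take the scalar product with $\zeta$, integrate in $d\omega\,ds$, and integrate by parts along the generators and on the spheres. This gives
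\begin{multline*}
4\pi\<u(t,x),\zeta_0\>=\int_{s=\tau}\<\mu D_{\underline L}u+\mu'u,\zeta\>\,d\omega
+\iint\<\mu f-\mu\Omega(\partial_s,\Dt)u-\mu''u,\zeta\>\\
-\iint\<\nabla^Su,\mu\nabla^S\zeta-(\nabla^S\mu)\zeta\>.
\end{multline*}
Since $|\Omega(\partial_s,\Dt)|\le C|F^\flat|$, only the last integral needs attention. For an angular coordinate field $\partial_\omega$, whose length is comparable to $s$, we have $D_LD_\omega\zeta=\Omega(L,\partial_\omega)\zeta$, and $D_\omega\zeta=0$ at $s=0$. Thus
$$
|\mu\nabla^S\zeta|+|\nabla^S\mu|\le C\int_0^s\sigma(1+|F^\flat|)\,d\sigma .
$$
By Hardy's inequality and \eqref{flux}, $s^{-1}$ times the right-hand side is bounded in $L^2(d\omega\,ds)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pstr}]
System \eqref{sys} says that $D^\alpha F_{\alpha\beta}=J_\beta$ with $J=\rho\,dt+\gamma E$. Taking the divergence of the Bianchi identity, we find
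$$
D^\alpha D_\alpha F_{\beta\kappa}=D_\beta J_\kappa-D_\kappa J_\beta+2[F^\alpha{}_\beta,F_{\alpha\kappa}]+(\mathrm{Rm}*F)_{\beta\kappa},
$$
where $\mathrm{Rm}$ is the curvature of $M$. On two distinct vectors $U,W$ of the frame $(L,\underline L,e_1,e_2)$, the bracket equals
$$
\tfrac12[F(L,U),F(\underline L,W)]+\tfrac12[F(\underline L,U),F(L,W)]+\sum_a[F(e_a,U),F(e_a,W)].
$$
At most one of $U,W$ is $\underline L$, so every term contains a component of $F^\flat$. This is the observation of \cite{EM}. Put $h:=|F|+|\nabla_AF|+|\nabla_A\rho|$. By \eqref{sys}, $|DF|\le Ch$. Hence $f:=D_t^2F+\Delta_AF$ satisfies
\begin{equation}\label{src}
|f|\le C(h+|F|^2)\ \text{ everywhere},\qquad |f|\le C(h+|F^\flat||F|)\ \text{ on every cone}.
\end{equation}

Let $I=[t_0,t_1]$, $\delta\le\delta_0/2$ and $\Theta:=\|F\|_{L^2(I;L^r)}$. Let $q:=2r/(r-2)$. Since $r\ge\log\Lambda$,
\begin{equation}\label{Lq}
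\|F\|_q\le\|F\|^{1-3/r}\|F\|_6^{3/r}\le C,\qquad\text{so}\qquad\int_I\||F|^2\|\,dt\le C\Theta .
\end{equation}
Take a vertex $(t,x)$ with $t\in I$, and let $\tau=t-t_0$. The identity
$$
\Dt\tfrac12|DF|^2=\Div\<\nabla_AF,D_tF\>+\<f,D_tF\>+\<\nabla_AF,[E,F]\>
$$
has flux density $\frac12(|D_LF|^2+|\nabla^SF|^2)$ through the cone. With \eqref{src} and \eqref{Lq}, it gives
$$
\iint s^2|\nabla^SF|^2\le C\Lambda^2+C\Lambda\Theta\le C(\Lambda+\Theta)^2 .
$$
We insert this into \eqref{kir} with $u=F$. The term containing $|F^\flat||F|$ is estimated by the Cauchy--Schwarz inequality and \eqref{flux}. We arrive at the pointwise bound
\begin{multline*}
C^{-1}|F(t)|\le\tau\Cal M_\tau h(t_0)+\Cal M_\tau|F(t_0)|+\int_{t_0}^t(t-t')\Cal M_{t-t'}h(t')\,dt'\\
+\Big(\int_{t_0}^t\Cal M_{t-t'}\big(|F(t')|^2\big)\,dt'\Big)^{1/2}+\Lambda+\Theta .
\end{multline*}
By Lemma \ref{Lmean} and the inequalities of Kato and Minkowski, the first three terms have norm at most $C\sqrt r\Lambda$ in $L^2(I;L^r)$. Since $\Cal M_s$ is bounded in $L^{r/2}$, the fourth term has $L^r$-norm at most $C\Theta$ for each $t$. Thus $\Theta\le C\sqrt r\Lambda+C\delta^{1/2}\Theta$ with $C=C(R)$, and \eqref{str} follows for small $\delta$.
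\end{proof}

\section{Dissipative estimates and global existence}\label{s4}
Put $X:=d_AE$ and $Y:=d_A^*B$. Differentiating \eqref{sys}, we get
\begin{equation}\label{XY}
\Dt X+\gamma X+d_AY=E*E,\qquad \Dt Y-d_A^*X=E*B .
\end{equation}
Every nonlinear term here contains the factor $E$. The functional
$$
\Phi_0:=\tfrac12\|X\|^2+\tfrac12\|Y\|^2+\tfrac\gamma2\<E,Y\>
$$
therefore satisfies
\begin{equation}\label{Phi0}
|\Phi_0'+\gamma\Phi_0|\le C(\|X\|+\|Y\|+\|E\|)\,\big\||E||F|\big\|.
\end{equation}

\begin{proposition}\label{PH1}
There are $C$ and $p$, depending on $R$, such that every solution with $\xi(0)\in\Cal X_R$ satisfies
\begin{equation}\label{H1}
N_1(t)^2\le C(1+N_3(0))^{2p}e^{-\gamma t/2}+C
\end{equation}
on its interval of existence.
\end{proposition}
\begin{proof}
Let $\Phi:=\Phi_0+m^2e^{-\gamma t}+K_0$, with $m$ from \eqref{rho}. We have $\|\rho\|^2=\<E,d_A\rho\>\le C\|\nabla_A\rho\|$ and $d_AB=0$. So, by \eqref{ell1}, for large $K_0=K_0(R)$ we have $\Phi\ge1$, and $\Phi$ is comparable to $1+N_1^2+m^2e^{-\gamma t}$. By \eqref{Phi0}, the function $y:=\log\Phi$ satisfies
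\begin{equation}\label{y}
y'\le-\gamma+Ce^{-y}+Ce^{-y/2}\big\||E||F|\big\|.
\end{equation}

Take $\delta$ from Proposition \ref{Pstr}, decreased so that $\gamma\delta\le1$. Let $t_0=0$, and let $t_{n+1}$ be the first time $t>t_n$ at which either $t=t_n+\delta$ or $|y(t)-y(t_n)|=1$. These times cannot accumulate inside the interval of existence. Put
$$
I_n:=[t_n,t_{n+1}],\qquad y_n:=y(t_n),\qquad \eb_n:=\|E\|_{L^2(I_n;L^2)} .
$$
On $I_n$ we apply Proposition \ref{Pstr} with $\Lambda=Ce^{y_n/2}$ and $r=8+\log\Lambda$. For $q$ as in \eqref{Lq},
$$
\|E\|_q\le C\|E\|^{1-3/r}\le C(\|E\|+\Lambda^{-1}).
$$
The last step follows by treating the cases $\|E\|\ge\Lambda^{-1}$ and $\|E\|<\Lambda^{-1}$ separately. Hence, if $y_n\ge1$,
$$
\int_{I_n}\big\||E||F|\big\|\,dt\le\int_{I_n}\|E\|_q\|F\|_r\,dt\le C(\eb_n+\Lambda^{-1})\sqrt{y_n}\,\Lambda .
$$
Let $\kappa:=\gamma\delta/4$. Integrating \eqref{y}, we find $y_*=y_*(R)\ge1$ such that, for $y_n\ge y_*$,
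\begin{equation}\label{step}
y_{n+1}-y_n\le-\gamma|I_n|+\kappa+C\eb_n\sqrt{y_n}\le-\gamma|I_n|+2\kappa+C'\eb_n^2y_n .
\end{equation}
We claim that
\begin{equation}\label{rec}
y_{n+1}\le(1+3C'\eb_n^2)y_n-2\kappa\qquad\text{if }y_n\ge y_* .
\end{equation}
If $|I_n|=\delta$, this follows from \eqref{step}. If $y_{n+1}=y_n-1$, it holds because $2\kappa\le\frac12$. If $y_{n+1}=y_n+1$, then \eqref{step} gives $C'\eb_n^2y_n\ge\frac12$, so $1+2\kappa\le3C'\eb_n^2y_n$, and \eqref{rec} holds again.

By \eqref{dis}, $\sum\eb_n^2\le R/\gamma$, so $\prod(1+3C'\eb_n^2)\le p:=e^{3C'R/\gamma}$. If $y_n<y_*$, then $y_{n+1}\le y_*+1$. Iterating \eqref{rec} from the last such index, or from $0$ if there is none, we get
$$
y_n\le\max\{py_0-2\kappa n,\ p(y_*+1)\}.
$$
Finally, $2\kappa n\ge\gamma t_n/2$ and $y\le y_n+1$ on $I_n$. This proves \eqref{H1}.
\end{proof}

The higher norms are subcritical with respect to $N_1$, and energy estimates suffice for them.

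\begin{theorem}\label{Thdis}
Every solution with $\xi(0)\in\Cal X_R$ is global. For every $k\ge3$,
\begin{equation}\label{Hk}
N_k(t)\le Q_k(N_k(0))e^{-\alpha_kt}+R_k,\qquad t\ge0,
\end{equation}
where the increasing function $Q_k$ and the positive constants $\alpha_k$, $R_k$ depend on $R$ but not on the solution.
\end{theorem}
\begin{proof}
Regard $E_k:=\nabla_A^kE$ and $B_k:=\nabla_A^kB$ as tensor valued forms. Commuting derivatives in \eqref{sys} and in $d_AB=0$, we get
$$
\Dt E_k+\gamma E_k+d_A^*B_k=\Cal Q_k,\qquad \Dt B_k-d_AE_k=\Cal Q_k,\qquad d_AB_k=\Cal Q_k .
$$
Here $\Cal Q_k$ stands for any sum of terms $\nabla_A^iF*\nabla_A^jF$ with $i+j=k-1$, and of terms linear in $\nabla_A^jF$, $j\le k-1$, with fixed smooth coefficients.

Let $k\ge2$ and $b:=1+N_{k-1}$. If $i\le j$, then $i\le k-2$. Putting the two factors in $L^6$ and $L^3$ gives $\|\Cal Q_k\|\le Cb^{3/2}N_k^{1/2}$. Similarly, $\|\Cal Q_{k-1}\|\le Cb^2$. Therefore
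\begin{align*}
\tfrac12\tfrac d{dt}\big(\|E_k\|^2+\|B_k\|^2\big)+\gamma\|E_k\|^2&\le Cb^{3/2}N_k^{3/2},\\
\tfrac d{dt}\<E_{k-1},d_A^*B_{k-1}\>+\|d_A^*B_{k-1}\|^2&\le C\|E_k\|^2+Cb^2N_k .
\end{align*}
By \eqref{ell1}, $\|B_k\|\le C\|d_A^*B_{k-1}\|+Cb^2$. For small $\eta>0$, the functional
$$
\Psi:=\|E_k\|^2+\|B_k\|^2+\eta\<E_{k-1},d_A^*B_{k-1}\>
$$
thus satisfies $\Psi'+c\Psi\le Cb^6$ and $cN_k^2-Cb^2\le\Psi\le CN_k^2$. Gronwall's inequality and induction on $k$, starting from \eqref{H1}, give \eqref{Hk} on the interval of existence.

In particular, $F$ is bounded in $L^\infty$, and $A(t)-A_0=\int_0^tE\,ds$ is bounded on finite intervals. So the solution is global.
\end{proof}

\section{Convergence to equilibrium}\label{s5}
With the uniform bounds at hand, we follow the scheme of Haraux and Jendoubi \cite{HJ}. In this section the constants may depend on the solution.

\begin{proof}[Proof of Theorem \ref{ThA}]
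Let $\Cal E_\infty:=\lim_{t\to\infty}\Cal E(\xi(t))$ and
$$
Z^2:=\|E\|^2+\|X\|^2+\|Y\|^2,\qquad \Cal H:=\Cal E-\Cal E_\infty+\eta\Phi_0 .
$$
By Theorem \ref{Thdis}, $F$ is uniformly bounded in $L^\infty$. So the right-hand side of \eqref{Phi0} is at most $CZ\|E\|$, and for small $\eta>0$ we have
\begin{equation}\label{lyap}
\Cal H'\le-cZ^2 .
\end{equation}
As $\Cal H$ is bounded, $Z^2$ is integrable. Its derivative is bounded by \eqref{XY} and \eqref{Hk}. Hence $Z\to0$, $\Cal Y(A(t))\to\Cal E_\infty$, and $\Cal H$ decreases to zero.

There are $\theta\in(\frac12,1)$ and $C$ such that
\begin{equation}\label{loj}
|\Cal Y(A(t))-\Cal E_\infty|^\theta\le C\|Y(t)\|\qquad\text{for all large }t .
\end{equation}
Otherwise, $|\Cal Y(A(t_n))-\Cal E_\infty|^{1-1/n}>n\|Y(t_n)\|$ for some $t_n\to\infty$. By Theorem \ref{ThU}, a subsequence of $A(t_n)$ converges in $C^\infty$, after gauge transformations, to a Yang--Mills connection $A'$ with $\Cal Y(A')=\Cal E_\infty$. Both sides of the inequality are gauge invariant, so this contradicts Theorem \ref{ThL}.

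By \eqref{loj}, $\Cal H^\theta\le CZ$ for large $t$. Thus $\Cal H'\le-c\Cal H^{2\theta}$, and
$$
\int_t^\infty\|E\|^2ds\le C\Cal H(t)\le Ct^{-\beta},\qquad\beta:=\frac1{2\theta-1}>1 .
$$
The inequality $\|\nabla_A^jE\|^2\le C\|\nabla_A^{j-1}E\|\|\nabla_A^{j+1}E\|$ and \eqref{Hk} give $\|E\|_{H^k_A}\le C_{k,\eb}\|E\|^{1-\eb}$ for all $k$ and $\eb\in(0,1)$. By H\"older's inequality,
$$
\int_t^{2t}\|E\|^{1-\eb}ds\le Ct^{(1+\eb)/2-\beta(1-\eb)/2}\le Ct^{-\nu},\qquad\nu:=\frac{\beta-1}4,
$$
if $\eb$ is small. Summing over dyadic intervals, we obtain
$$
\int_t^\infty\|\nabla_A^jE\|_\infty\,ds\le C_j(1+t)^{-\nu}\qquad\text{for all }j .
$$
If $A(t)-A_*$ is bounded in $C^{k-1}$ (no assumption is needed for $k=0$), then $\|E\|_{C^k}\le C\sum_{j\le k}\|\nabla_A^jE\|_\infty$. So, by induction on $k$, $A(t)$ converges in every $C^k$ at the stated rate and $E\to0$ in $C^k$. Since $Y\to0$, the limit is a Yang--Mills connection.
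\end{proof}

\begin{corollary}\label{Cback}
Let $\xi(t)$, $t\in\R$, be a solution such that $\sup_tN_k(t)<\infty$ for all $k$. Then $\xi(t)$ also converges in $C^\infty$ to an equilibrium as $t\to-\infty$.
\end{corollary}
\begin{proof}
Define $\Cal H$ with $\lim_{t\to-\infty}\Cal E$ in place of $\Cal E_\infty$. The function $s\mapsto-\Cal H(-s)$ again satisfies \eqref{lyap}, and the rest of the argument is unchanged.
\end{proof}

\section{Asymptotic smoothness and attractors}\label{s6}
Estimate \eqref{Hk} involves higher norms of the data, so it is not uniform on $\Cal X_R$. To obtain uniformity, we show that every solution comes close to an equilibrium within a time depending only on $R$ and on the required accuracy. We then show that closeness to a bounded set of smooth states improves exponentially. Note that $\dist$ is gauge invariant in each argument. By density, its value does not change if $H^2$ gauge transformations are allowed.

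\begin{proposition}\label{Pentry}
For every $\eb>0$ there is $T=T(\eb,R)$ with the following property. For every $\xi\in\Cal X_R$ there are $t\le T$ and an equilibrium $\bar\xi\in\Cal X_R$ such that $\dist(S(t)\xi,\bar\xi)<\eb$.
\end{proposition}
\begin{proof}
Put $z:=(1+\Delta_A)^{-1}Y$ and $v:=(1+\Delta_A)^{-1}E$. Since $\|z\|_{H^1_A}^2=\<d_Az,B\>$, we have $\|z\|_{H^1_A}\le C$. By \eqref{ell2}, $\|v\|_{H^2_A}\le C\|E\|$. Using \eqref{sys} and \eqref{XY}, we compute
\begin{multline*}
\tfrac d{dt}\<z,E\>=-\|z\|^2_{H^1_A}-\gamma\<z,E\>+\<E,d_A^*d_Av\>+\<E*B,v\>\\
-\<[E,z],\nabla_Av\>-\<\nabla_Az,[E,v]\>\le-\tfrac12\|z\|^2_{H^1_A}+C\|E\|^2 .
\end{multline*}
Together with \eqref{dis}, this gives
$$
\int_0^\infty\big(\|E\|^2+\|z\|_{H^1_A}^2\big)\,dt\le C(R).
$$
It therefore suffices to check a Palais--Smale property: if $\Cal Y(A_n)\le R$ and $\|z_n\|_{H^1_{A_n}}\to0$, then a subsequence of $A_n$ converges strongly in $H^1$, after gauge transformations, to a smooth Yang--Mills connection.

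By Theorem \ref{ThU}, we may assume that $a_n:=A_n-\bar A$ tends to zero weakly in $H^1$ and strongly in $L^4$. Then $b_n:=F_{A_n}-F_{\bar A}\rightharpoonup0$ in $L^2$. The limit $\bar A$ is a weak Yang--Mills connection, so we may assume it is smooth. Now
$$
o(1)=\<d_{A_n}^*F_{A_n},a_n\>=\<F_{A_n},b_n+\tfrac12[a_n\wedge a_n]\>=\|b_n\|^2+o(1),
$$
whence $d_{\bar A}a_n\to0$ in $L^2$. Let $\chi_n:=(1+\Delta_{\bar A})^{-1}d_{\bar A}^*a_n$. This sequence is bounded in $H^2$ and tends to zero in $W^{1,4}$. So
$$
e^{\chi_n}\cdot A_n-\bar A=a_n-d_{\bar A}\chi_n+o(1)\quad\text{in }H^1 .
$$
Both $d^*_{\bar A}(a_n-d_{\bar A}\chi_n)=\chi_n$ and $d_{\bar A}(a_n-d_{\bar A}\chi_n)=d_{\bar A}a_n-[F_{\bar A},\chi_n]$ tend to zero in $L^2$. Estimate \eqref{ell1} finishes the proof.
\end{proof}

The next statement is a quasi-stability estimate in the sense of Chueshov and Lasiecka \cite{CL}. Higher norms are controlled for only one of the two solutions.

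\begin{proposition}\label{Pstab}
Let $\bar\xi$ be a solution on $[0,T]$ with $\|\bar A(0)-A_*\|_{H^5}\le K$ and $\|\bar F(t)\|_{H^4_{\bar A}}\le K$. Let $\xi$ be another solution and put
$$
\eb:=\|\xi(0)-\bar\xi(0)\|_{H^1\times L^2},\qquad\eb_w:=\|\xi(0)-\bar\xi(0)\|_{L^2\times H^{-1}} .
$$
If $\eb\le\eb_0(K,T)$, then
\begin{equation}\label{stab}
\dist(\xi(t),\bar\xi(t))\le Ce^{-ct}\eb+C_T(\eb_w+\eb^2),\qquad0\le t\le T .
\end{equation}
Here $C$ and $c>0$ depend only on $K$, while $C_T$ depends on $K$ and $T$.
\end{proposition}
\begin{proof}
We keep this convention on constants throughout the proof. Note that $\bar F$ is bounded in $L^\infty$ by $C$, and that $\bar A(t)-A_*$ is bounded in $C^2$ by $C_T$.

\emph{Step 1. Choice of gauge.} Let $g(t)$ be a path of gauge transformations with $g(0)=1$, and let $\phi:=-(\Dt g)g^{-1}$. We write $A,E,B$ for the fields of $g(t)\cdot\xi(t)$ and put
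$$
a:=A-\bar A,\quad e:=E-\bar E,\quad b:=B-\bar B=d_{\bar A}a+\tfrac12[a\wedge a],\quad q:=d_{\bar A}^*a,
$$
$$
n:=\|a\|_{H^1_{\bar A}}+\|e\|,\qquad w:=\|a\|+\|e\|_{H^{-1}} .
$$
We determine $g$ by requiring that
\begin{equation}\label{phi}
d_{\bar A}^*d_A\phi+\phi=-d_{\bar A}^*(e+a).
\end{equation}
While $n$ is small, the operator on the left is a small perturbation of $1+\Delta_{\bar A}:H^2\to L^2$. So \eqref{phi} defines $\phi\in H^2$ as a smooth function of $(t,g)$, and $\Dt g=-\phi g$ is an ordinary differential equation in the group of $H^2$ gauge transformations. The original solution $\xi$ is smooth on $[0,T]$. Hence a bound for $a$ in $H^1$ bounds $g$ in $H^2$, then $e$ in $H^1$, and then $\phi$ in $H^2$. Consequently, $g$ exists as long as $n$ remains small.

Testing \eqref{phi} with $\phi$ and with $(1+\Delta_{\bar A})^{-1}\phi$, we obtain
\begin{equation}\label{phib}
\|\phi\|_{H^1_{\bar A}}+\|d_A\phi\|\le C(\|e\|+\|a\|),\qquad\|\phi\|\le C_Tw .
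\end{equation}
The differences satisfy
\begin{equation}\label{diff}
\begin{aligned}
\Dt a&=e+d_A\phi,\\
\Dt e+[\phi,e]+\gamma e+d_A^*b&=-[\phi,\bar E]+a*\bar B,\\
\Dt b+[\phi,b]-d_Ae&=-[\phi,\bar B]+a*\bar E,\\
\Dt q+q&=-\phi+a*\bar E,
\end{aligned}
\end{equation}
where the last line uses \eqref{phi}. The last three right-hand sides have $L^2$-norm at most $C_Tw$.

\emph{Step 2. The energy norm.} The operator $[\phi,\cdot]$ is skew-symmetric, and $d_Aa=b+\frac12[a\wedge a]$. So \eqref{phib} and \eqref{diff} give
\begin{align*}
\tfrac12\tfrac d{dt}\big(\|e\|^2+\|b\|^2+\|q\|^2+\|a\|^2\big)+\gamma\|e\|^2+\|q\|^2&\le C_Twn,\\
\tfrac d{dt}\<e,a\>+\|b\|^2&\le C\|e\|^2+C_Twn+Cn^3 .
\end{align*}
Let $W:=\|e\|^2+\|b\|^2+\|q\|^2+\|a\|^2+\eta\<e,a\>$ with small $\eta=\eta(K)$. For small $n$, estimate \eqref{ell1} shows that $C^{-1}n^2\le W\le Cn^2$, and we get
\begin{equation}\label{W}
W'+cW\le C_Tw^2 .
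\end{equation}
Since $w\le Cn$, it follows that $n\le C_T\eb$. For small $\eb_0$, the smallness of $n$ thus persists on $[0,T]$.

\emph{Step 3. The weak norm.} In \eqref{diff} we replace $d_A$, $d_A^*$ by $d_{\bar A}$, $d_{\bar A}^*$ and treat all quadratic terms as sources. These terms have norm at most $Cn^2$ in $L^{3/2}\subset H^{-1}$. Also $\|d_{\bar A}\phi\|_{H^{-1}}\le C_Tw$. So $U:=(a,e,b,q)$ solves a linear symmetric hyperbolic system with a fixed smooth principal part, zero order coefficients bounded in $C^2$, and a source of $H^{-1}$-norm at most $C_T(w+n^2)$.

Since $d_{\bar A}+d_{\bar A}^*$ is elliptic, $w\le C_T(\|U\|_{H^{-1}}+n^2)$. Moreover, $\|U(0)\|_{H^{-1}}\le C(\eb_w+\eb^2)$. The $H^{-1}$ energy estimate and Gronwall's inequality now give $w\le C_T(\eb_w+\eb^2)$. Inserting this into \eqref{W}, we obtain \eqref{stab}.
\end{proof}

Let $R_j$ be the constants of Theorem \ref{Thdis} for the energy level $R+1$. For $k\ge4$, put
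$$
\Cal B_k:=\{\xi\in\Cal X_{R+1}:\ N_j(\xi)\le R_j+1,\ \ 3\le j\le k\}.
$$
By \eqref{Hk}, this set contains all equilibria in $\Cal X_R$.

\begin{corollary}\label{Cexp}
For every $k\ge4$ there are $C,\alpha>0$ such that, for all sufficiently large $t$,
\begin{equation}\label{exp}
\sup_{\xi\in\Cal X_R}\dist(S(t)\xi,\Cal B_k)\le Ce^{-\alpha t}.
\end{equation}
\end{corollary}
\begin{proof}
Let $\xi\in\Cal X_R$ and $\dist(\xi,\Cal B_k)<\eb$. By Theorem \ref{ThU}, after gauge transformations there is a smooth state $\tilde\xi$ in a fixed bounded subset of $H^{k+1}\times H^k$ with $\|\xi-\tilde\xi\|_{H^1\times L^2}\le C\eb$. Let $P_\lambda$ be the spectral projector of $\Delta_{A_*}$ onto $[0,\lambda^2]$, where $\lambda\ge1$, and put
$$
\bar\xi:=\tilde\xi+P_\lambda(\xi-\tilde\xi).
$$
Then $\|\xi-\bar\xi\|_{H^1\times L^2}\le C\eb$ and $\|\xi-\bar\xi\|_{L^2\times H^{-1}}\le C\eb/\lambda$.

If $\lambda^k\eb$ is small, then $\bar\xi\in\Cal X_{R+1}$, and $\bar\xi$ lies in a bounded subset of $H^{k+1}\times H^k$ which does not depend on $\lambda$ or $\eb$. By Theorem \ref{Thdis}, there are $K$ and $T_0$, also independent of $\lambda$ and $\eb$, such that $S(t)\bar\xi$ satisfies the hypotheses of Proposition \ref{Pstab} on every interval $[0,T]$ and belongs to $\Cal B_k$ for $t\ge T_0$. So, for $T\ge T_0$ and small $\eb$,
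$$
\dist(S(t)\xi,\Cal B_k)\le\big(Ce^{-cT}+C_T\lambda^{-1}+C_T\eb\big)\eb,\qquad T\le t\le2T .
$$
We choose first $T$, then $\lambda$, and then $\eb_1$, so that the right-hand side is less than $\eb/2$ for all $\eb\le\eb_1$.

By Proposition \ref{Pentry}, every trajectory in $\Cal X_R$ comes within distance $\eb_1$ of $\Cal B_k$ in a uniformly bounded time. Iterating the last estimate from that moment gives \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $\Cal A_R$ be the set of values of those complete solutions in $\Cal X_R$ for which $\sup_{t\in\R}N_k(t)<\infty$ for all $k$. This set is gauge invariant and strictly invariant under $S(t)$. By \eqref{Hk}, it is contained in every $\Cal B_k$. Assertion 3 follows from Theorem \ref{ThA} and Corollary \ref{Cback}.

Let $\xi_n\in\Cal X_R$ and $t_n\to\infty$. We claim that a subsequence of $S(t_n)\xi_n$ converges in $H^1\times L^2$, after gauge transformations, to a point of $\Cal A_R$. Fix an integer $j\ge0$. By \eqref{exp}, $\dist(S(t_n-j)\xi_n,\Cal B_{k_n})\to0$ for some $k_n\to\infty$. Theorem \ref{ThU} and a diagonal argument give a subsequence, gauge transformations $g_{n,j}$ and smooth states $\zeta_j\in\Cal X_R\cap\bigcap_k\Cal B_k$ such that
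$$
g_{n,j}\cdot S(t_n-j)\xi_n\to\zeta_j\quad\text{in }H^1\times L^2,\qquad j=0,1,\dots
$$
By Proposition \ref{Pstab}, also $\dist(S(t_n-j)\xi_n,S(1)\zeta_{j+1})\to0$.

Two smooth limits of gauge transforms of the same sequence are gauge equivalent. Indeed, the relative gauge transformations are bounded in $H^2$. A weak limit $g$ maps one state to the other, and $g$ is smooth because it solves $\nabla_Ag=(A-g\cdot A)g$, where $A$ and $g\cdot A$ are smooth. Changing the gauges of $\zeta_1,\zeta_2,\dots$ successively, we may therefore assume that $S(1)\zeta_{j+1}=\zeta_j$. These points lie on a complete solution, whose norms $N_k$ are bounded by \eqref{Hk}. Thus $\zeta_0\in\Cal A_R$, and the claim is proved.

The claim implies assertion 2. It remains to check compactness. By Theorem \ref{ThU}, any sequence in $\Cal A_R$ has a subsequence which converges in $C^\infty$ modulo gauge. By strict invariance, its terms have the form $S(n)\xi_n$ with $\xi_n\in\Cal X_R$. So, by the claim, the limit is gauge equivalent to a point of $\Cal A_R$.
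\end{proof}

\begin{remark}
The damping in \eqref{main} acts on all of $M$, and Proposition \ref{PH1} uses the full dissipation integral \eqref{dis}. The case of localized damping, which is the setting of \cite{CKX} for wave maps, is not covered. Also, although Theorem \ref{ThB} is uniform in the energy norm, it concerns smooth solutions. We make no claim about uniqueness for data which only have finite energy.
\end{remark}

\end{document}
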